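\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nukc}{{\sf NUkC}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Trading Centers for Dilation in the Non-Uniform $k$-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Uniform $k$-Center problem (\nukc) asks to cover a metric space by $k$ balls of prescribed radii, dilated as little as possible. Chakrabarty, Goyal and Krishnaswamy approximated the dilation within a constant using a constant number of balls of each type. With two balls of each type, or a $1+\eps$ violation of the cumulative budgets, the best known factor is $8+\eps$, by a randomized algorithm of Blauth and Pr\"u\ss ner. They asked whether $2+\eps$ is possible with violation $1+\eps$.

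We give deterministic algorithms with factor $3$ for violation $1+\eps$, with factor $\frac{1+\sqrt{17}}2+\eps\approx2.56$ for two balls of each type, and with factor $2+O(1/a)$ for $a$ balls of each type.

We also answer the question in the negative, unless P=NP. With $a$ balls of each type, factor $2+\Omega(1/a)$ is NP-hard, so the best factor is $2+\Theta(1/a)$. Under the Small Set Expansion Hypothesis, $\frac{1+\sqrt{17}}2$ is the exact threshold as the violation tends to $2$ from below.
\end{abstract}

\section{Introduction}

Suppose that vehicles of different speeds must be stationed so that every site can be reached quickly. Chakrabarty, Goyal and Krishnaswamy~\cite{CGK} modeled this by the following generalization of $k$-center. We write $B(p,r)$ for the set of points within distance $r$ of $p$.

\begin{definition}[\nukc]
Given an $n$-point metric space $(X,d)$ and radii $r_1\ge\dots\ge r_k\ge0$, find centers $c_1,\dots,c_k\in X$ and the least dilation $\opt$ for which the balls $B(c_i,\opt\cdot r_i)$ cover $X$.
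\end{definition}

They showed that approximating $\opt$ within any constant is NP-hard. Their main theorem is an $(O(1),O(1))$-bicriteria algorithm, where an \emph{$(a,\beta)$-bicriteria} algorithm covers $X$ with at most $a$ balls of radius $\beta\cdot\opt\cdot r_i$ for each $i$. Blauth, N\"obel and Zenklusen~\cite{BNZ} introduced a finer way of counting the extra balls.

\begin{definition}[Smooth approximation]
A \emph{smooth $(\alpha,\beta)$-approximation} is a polynomial-time algorithm that covers $X$ by balls, each with a type $i\in[k]$ and radius $\beta\cdot\opt\cdot r_i$, such that for every $j$ at most $\alpha j$ balls have type at most $j$.
\end{definition}

For an integer $a$, smooth $(a,\beta)$-approximations and $(a,\beta)$-bicriteria algorithms are equivalent. Indeed, if we sort a smooth solution by type, the $m$th ball has type at least $\lceil m/a\rceil$, and we can enlarge it to that type. The converse is immediate.

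A deterministic smooth $(1+\eps,15+\eps)$-approximation is given in~\cite{BNZ}. Blauth and Pr\"u\ss ner~\cite{BP} gave a randomized smooth $(1+\eps,8+\eps)$-approximation. More generally, for each integer $b\ge1$ they reach dilation $2(b+1)^{1+1/b}/b+\eps$, which is $2+\Theta(\log b/b)$ for large $b$, with $\alpha=b+\eps$ using randomness and $\alpha=2b+\eps$ without. They left open whether a smooth $(1+\eps,2+\eps)$-approximation exists. Our first result says that it does not, and that no constant number of extra balls allows dilation $2$.

\begin{theorem}\label{thm:hard}
Unless P=NP:
\begin{enumerate}
\item[(a)] for some constant $\eps_0>0$ there is no smooth $(1+\eps_0,\,2.33)$-approximation;
\item[(b)] for every constant $\alpha\ge1$ there is no smooth $\bigl(\alpha,\,2+\frac1{3\alpha+4}\bigr)$-approximation;
\item[(c)] assuming the Small Set Expansion Hypothesis (SSEH)~\cite{RS}, there is no smooth $(\alpha,\beta)$-approximation with $\alpha<2$ and $\beta<\frac{1+\sqrt{17}}2$.
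\end{enumerate}
\end{theorem}

Our main results are two algorithms. For an integer $a\ge1$, let $\beta_a\in(2,3]$ be the solution of
\[
(\beta-1)(\beta/2)^{a-1}=2 .
\]
Thus $\beta_1=3$, $\beta_2=\frac{1+\sqrt{17}}2<2.562$ and $\beta_3<2.395$. For $a\ge2$ we have $\beta_a<2\cdot2^{1/(a-1)}\le2+\frac2{a-1}$.

\begin{theorem}\label{thm:three}
For every $\eps>0$ there is a deterministic smooth $(1+\eps,3)$-approximation for \nukc.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
For every integer $a\ge2$ and every $\delta>0$, there is a deterministic smooth $(\alpha,\beta_a+\delta)$-approximation for some $\alpha<a$. In particular, \nukc has a $(2,\,2.562)$-bicriteria algorithm, and an $(a,\,2+\frac2{a-1})$-bicriteria algorithm for each $a\ge2$.
\end{theorem}

By Theorems~\ref{thm:hard}(b) and~\ref{thm:tradeoff}, the best dilation attainable with $a$ balls of each type is $2+\Theta(1/a)$. Under SSEH, the infimum of the dilations attainable with $\alpha<2$ is exactly $\frac{1+\sqrt{17}}2$.

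\subsection{Discussion on Techniques}

The algorithms of~\cite{CGK,BNZ,BP} round the natural LP by passing to a firefighter problem on a tree, which costs a factor in the dilation. We round in the metric space itself, using two classical facts. A ball of radius $2\rho$ around a \emph{point} contains all balls of radius at most $\rho$ through that point. A ball of radius $3\rho$ around the \emph{center} of a radius-$\rho$ ball $B$ contains all balls of radius at most $\rho$ that meet $B$ (see~\cite{HS,CP}).

We take the largest ball in the support and either open it, which removes its neighbors, or discard it and scale its neighbors up. A barrier potential, in the spirit of~\cite{BSS}, makes this choice while respecting all budgets at once. With dilation below $3$, neighbors of nearly the same radius escape the opened ball. We handle them by opening balls around points, in windows of similar radii, which is related to the bucketing in~\cite{BP}.

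The rounding needs large budgets, so the largest balls must be found by enumeration. Here we use the idea of Blauth and Pr\"u\ss ner~\cite{BP} that a dual certificate of infeasibility puts constant weight on the large optimal balls. Their derandomization doubles $\alpha$. We avoid this loss by giving the large radii a small fractional budget, which spreads the certificate over many optimal balls.

The hardness reduction encodes vertex cover in $t$-partite hypergraphs, with one radius for each part. The obstacle is that a cheap small ball, once dilated, can replace an expensive large ball with the same center. We prevent this by hiding the useful centers in a second vertex cover instance.

\subsection{Related Work and Open Questions}

Without extra balls, constant factors are known for two distinct radii~\cite{CGK}, for three~\cite{JRSS} and for four~\cite{IV}. As reported in~\cite{BP}, Inamdar, Lochet and Panolan have recently extended this to any fixed number of radii. The compression of the budgets in Section~\ref{sec:part1} goes back to~\cite{ABZ,CGK,BNZ}.

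We do not determine the whole trade-off curve. For $\alpha$ close to $1$, the best dilation lies between $2.33$ (or $\beta_2$ under SSEH) and $3$. The leading constant in $2+\Theta(1/a)$ is also open.

\section{Hardness Reduction}

We use the following known results. Each is a polynomial-time reduction from 3SAT, and we describe its output for satisfiable and unsatisfiable formulas, in that order. Vertex weights, where the sources use them, are removed in the usual way by replacing vertices with twins.

\begin{enumerate}
\item[(H1)] \cite{DGKR} For fixed $f\ge4$: an $f$-uniform hypergraph and an integer $z\ge1$, with minimum vertex cover at most $z$, or more than $(f-2)z$.
\item[(H2)] \cite{CC} For some constant $g>1$: a cubic graph and an integer $\tau$, with minimum vertex cover at most $\tau$, or more than $g\tau$.
\item[(H3)] \cite{GSS} For fixed $t\ge4$ and $g<\frac t2-1+\frac1{2t}$: a $t$-partite $t$-uniform hypergraph, with its partition, and an integer $\tau$, with minimum vertex cover at most $\tau$, or more than $g\tau$.
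\item[(H4)] \cite{Man} Assuming SSEH, for fixed $\eta>0$: a bipartite graph with $m$ vertices on each side, which contains $K_{(1/2-\eta)m,(1/2-\eta)m}$, or does not contain $K_{\eta m,\eta m}$.
\end{enumerate}

Call a hypergraph with parts $V_1,\dots,V_t$ \emph{$t$-partite} if each edge is nonempty and has at most one vertex in each part. For $t\ge2$, let $\gamma_t>1$ be the solution of $2\gamma^t=\gamma+2$. Then $2\gamma_2=\beta_2$, $2\gamma_3>2.33$, and $\gamma_t>(3/2)^{1/t}$.

\begin{lemma}\label{lem:red}
Fix $t\ge2$, $\alpha'>\alpha\ge1$ and $2\le\beta<2\gamma_t$. Given a formula $\varphi$, a $t$-partite hypergraph $H$ and positive integers $\tau_1,\dots,\tau_t$ in unary, we can build in polynomial time an \nukc instance with the following properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable and $H$ has a vertex cover with at most $\tau_i$ vertices in each $V_i$, then $\opt\le1$.
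\item[(ii)] If $\varphi$ is unsatisfiable, and the instance has a cover with radii $\beta r_i$ and at most $\alpha j$ balls of type at most $j$ for every $j$, then $H$ has a vertex cover with at most $\alpha'\tau_i$ vertices in each $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $M\ge2$ and then an integer $f\ge4$ so large that
\begin{equation}\label{eq:Mf}
\alpha\cdot\frac M{M-1}\cdot\frac{M^t+f}{f-2}\le\alpha'.
\end{equation}
Let $(G,z)$ be obtained from $\varphi$ by (H1). Put $k_i=M^iz\tau_1\cdots\tau_t$ and $K_i=k_1+\dots+k_i$, so that $K_i\le\frac M{M-1}k_i$. For $i<t$, let $G_i$ consist of $k_i/(z\tau_i)$ disjoint copies of $G$. Let $G_t$ consist of $k_t/\tau_t$ vertices, each forming a singleton edge. Fix a rational $\gamma\in(\beta/2,\gamma_t]$, so that $2\gamma^t\le\gamma+2$, and put $R_i=\gamma^{t-i}$.

\smallskip\noindent\emph{The instance.}
For each $v\in V_i$ and each vertex $w$ of $G_i$, create a \emph{facility} $(v,w)$ of level $i$. For each $i\le t$ there are $k_i$ balls of radius $R_i$, which we also say have level $i$. In addition, there are as many balls of radius $0$ as there are facilities. Let $k$ be the total number of balls.

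A \emph{pattern} consists of an edge $e$ of $H$ together with an edge $g_v$ of $G_i$ for each $v\in e$, where $V_i$ is the part containing $v$. Create $\lfloor\alpha k\rfloor+1$ \emph{clients} for each pattern. Join each of them to every facility $(v,w)$ with $v\in e$ and $w\in g_v$, by an edge of length $R_i$ if the facility has level $i$. A client thus has at most $f$ neighbors at each level, and at most one at level $t$. The metric is the shortest-path distance on clients and facilities, truncated at $4$. The size is polynomial because $t$, $M$ and $f$ are constants.

\smallskip\noindent\emph{Proof of (i).}
Each $G_i$ has a vertex cover $W_i$ of size at most $k_i/\tau_i$. For each $v\in V_i$ in the cover of $H$ and each $w\in W_i$, open a ball of radius $R_i$ at $(v,w)$. This covers all clients within the budgets. The balls of radius $0$ cover the facilities.

\smallskip\noindent\emph{Proof of (ii).}
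Call a level-$i$ facility \emph{active} if it is the center of a ball of positive radius, or if it is adjacent to a client that is the center of a ball of level at most $i$.

We claim that the clients of every pattern have an active neighbor. There are at most $\alpha k$ balls, so some client $u$ of the pattern is not a center. It is therefore covered by a ball of some level $j\le t$, whose radius is $\beta R_j<2\gamma^t\le\gamma+2<4$. Every edge has length at least $1$, so $u$ is joined to the center by a simple path of at most three edges.
\begin{itemize}
\item If the path has one edge, the center is an active neighbor of $u$.
\item If it has two edges, the center is a client, and the path passes through a facility of some level $i$ with $2R_i\le\beta R_j<2\gamma R_j$. Hence $i\ge j$, and this facility is active.
\item If it has three edges, it contains two facilities with a common client. They are not both of level $t$, so the path has length at least $\gamma+2$, which is too long.
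\end{itemize}
This proves the claim.

Let $C$ be the set of vertices $v$ for which $\{w:(v,w)\text{ is active}\}$ is a vertex cover of $G_i$, where $v\in V_i$. Then $C$ is a vertex cover of $H$. Otherwise we could take an edge $e$ avoiding $C$ and an uncovered edge $g_v$ for each $v\in e$, and this pattern would contradict the claim.

For $i<t$, at most $\alpha K_t+f\alpha K_i$ facilities of level $i$ are active. Each vertex of $C\cap V_i$ accounts for more than $(f-2)k_i/\tau_i$ of them, so $|C\cap V_i|\le\alpha'\tau_i$ by~\eqref{eq:Mf}. Each ball of positive radius activates at most one facility of level $t$. Hence $|C\cap V_t|\le\alpha K_t\tau_t/k_t\le\alpha'\tau_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose we have a smooth $(\alpha,\beta)$-approximation with $2\le\beta<2\gamma_t$. Suppose also that $\varphi$ can be reduced to a $t$-partite hypergraph whose minimum vertex cover is at most $\tau$ or more than $g\tau$, for some $g>\alpha$. Fix $\alpha'\in(\alpha,g)$. By taking disjoint copies, we may assume $\alpha'(\tau+t)\le g\tau$. Run the algorithm on the instance of Lemma~\ref{lem:red} for each positive vector $(\tau_i)$ with sum $\tau+t$. By the lemma, $\varphi$ is satisfiable exactly when some run returns a valid cover of dilation at most $\beta$.

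For (a), take $t=3$ and use (H2). After the components equal to $K_4$ are discarded, a cubic graph can be $3$-colored in polynomial time by Brooks' theorem. For (b), use (H3) with $t=\lceil2\alpha\rceil+2$, and note that
\[
2\gamma_t>2+\frac{2\ln(3/2)}{2\alpha+3}>2+\frac1{3\alpha+4}.
\]

For (c), let $H$ be the bipartite complement of the graph in (H4), and let $\tau_1=\tau_2=\lceil(\frac12+\eta)m\rceil$. In the satisfiable case, $H$ has a vertex cover within these budgets. In the other case, every vertex cover contains more than $(1-\eta)m$ vertices of some side. Fix $\alpha'\in(\alpha,2)$, take $\eta$ small and $m$ large, and apply Lemma~\ref{lem:red} with $t=2$.
\end{proof}

\section{LP Rounding in the Metric Space}\label{sec:round}

We now consider consecutive \emph{levels} $\ell$, whose radii $\rho_\ell$ are positive and non-increasing. A \emph{ball of level $\ell$} is a set $B(c,\rho_\ell)$, labeled by $(c,\ell)$. A \emph{fractional cover} of $Y\subseteq X$ gives weights $x_B\ge0$ to the balls so that $\sum_{B\ni p}x_B\ge1$ for every $p\in Y$. We write $x(\ell)$ for the total weight at level $\ell$.

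The rounding has parameters $Q$ and $\beta$, chosen in one of two ways.
\begin{enumerate}
\item[(A)] $Q=1$ and $\beta=3$.
\item[(B)] For integers $q,N\ge1$, all radii are integer powers of $1+1/N$, the number $\beta\in[\beta_{q+1},3)$ is rational, and $Q=q+1-1/(10\cdot27^qN^2)$.
\end{enumerate}

\begin{theorem}\label{thm:round}
Let $0<\eps\le1/10$ and assume (A) or (B). Suppose there are at most $L$ levels, and that $x$ is a fractional cover of $Y$ with $x(\ell)\le b_\ell$, where $b_\ell\ge24L/\eps^3$ for every $\ell$. Then in polynomial time we can cover $Y$ by balls, each with a level $\ell$ and radius $\beta\rho_\ell$, such that for every $\ell$ at most $(1+5\eps)Q\sum_{m\le\ell}b_m$ of them have level at most $\ell$.
\end{theorem}

\paragraph{The algorithm.}
Put $A=(1+2\eps)Q$ and $T_\ell=(1+\eps)Ab_\ell$. We maintain the weights $x$ and \emph{charges} $c_\ell$, which are initially zero. The \emph{slacks} and the \emph{potential} are
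\[
s_\ell=T_\ell-c_\ell-A\,x(\ell),\qquad \Phi=\sum_\ell T_\ell/s_\ell .
\]
To \emph{delete} a ball is to set its weight to zero. While the support of $x$ is nonempty, perform the first of the following steps that applies.

\begin{enumerate}
\item Suppose some point $p$ lies in a family $W$ of support balls whose radii are within a factor $\beta/2$ of each other and whose total weight is at least $1/Q$. Let $m$ be the last level occurring in $W$. Open $B(p,\beta\rho_m)$ at level $m$. Divide one unit of charge among the levels in proportion to their weight in $W$, and delete $W$.
\end{enumerate}
For the other steps, let $B=B(c,\rho_m)$ be a support ball of largest radius. Let $F$ be the set of other support balls that meet $B$ and have radius at most $(\beta-1)\rho_m/2$. Let $d_\ell$ be $A$ times the weight of $F$ at level $\ell$, and let $\pi=Qx_B$. To \emph{open} $B$ is to open $B(c,\beta\rho_m)$ at level $m$ and delete $B$ and $F$. To \emph{skip} $B$ is to delete $B$ and divide the weights in $F$ by $1-\pi$.
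\begin{enumerate}
\setcounter{enumi}{1}
\item If $Ax_B\ge1$, open $B$ and add $1$ to $c_m$.
\item If $d_\ell>\eps s_\ell/8$ for some $\ell$, open $B$ without charge.
\item Otherwise, either open $B$ and add $1$ to $c_m$, or skip $B$, whichever gives the smaller $\Phi$.
\end{enumerate}

Step 1 can be tested by trying each point and each smallest radius. Every step shrinks the support, so there are at most $nL$ steps. By the triangle inequality, a ball that is deleted other than by skipping is contained in the ball opened in that step.

\begin{lemma}\label{lem:budget}
The output satisfies the budget bound of Theorem~\ref{thm:round}.
\end{lemma}

\begin{proof}
Initially $s_\ell\ge\eps Ab_\ell$, so $\Phi\le1.1L/\eps$. We maintain that all slacks are positive and that $\Phi\le2L/\eps$. This implies $s_\ell\ge\eps T_\ell/(2L)\ge12/\eps$.

Steps 1--3 decrease no slack. In Step 3, some slack grows by a factor of at least $1+\eps/8$. Since $s_\ell\le T_\ell$, this lowers $\Phi$ by at least $\eps/9$.

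In Step 4 we have $(1+2\eps)\pi<1$. For the analysis, open $B$ with probability $(1+\eps)\pi$ and skip it otherwise. Fix $\ell$, and write $s=s_\ell$ and $d=d_\ell\le\eps s/8$. The slack changes by $\Delta=D+G$. Here $D=d$ if $B$ is opened and $D=-d\pi/(1-\pi)$ otherwise, while $G=Ax_B-\mathbf 1[B\text{ is opened}]$ if $\ell=m$ and $G=0$ otherwise. We have
\[
\E D=\frac{\eps d\pi}{1-\pi},\qquad
\E D^2\le d^2\Bigl((1+\eps)\pi+\frac{\pi^2}{1-\pi}\Bigr)\le\frac{2d^2\pi}{1-\pi}\le\frac s4\,\E D .
\]
For $\ell=m$ we have $\E G=\eps\pi$ and $|G|\le1$, so $\E G^2\le\E|G|\le3\pi\le\frac s4\E G$. It follows that $\E\Delta^2\le\frac s2\E\Delta$ for every $\ell$.

Also $\Delta\ge-s/2$ in both outcomes, because $s\ge2$ and $d\pi/(1-\pi)\le d/(2\eps)\le s/16$. Therefore
\[
\E\frac1{s+\Delta}=\E\Bigl[\frac1s-\frac\Delta{s^2}+\frac{\Delta^2}{s^2(s+\Delta)}\Bigr]\le\frac1s-\frac{\E\Delta}{s^2}+\frac{2\,\E\Delta^2}{s^3}\le\frac1s .
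\]
So the slacks stay positive, and one of the two choices does not increase $\Phi$.

To keep the numbers short, after a skip we round the rescaled weights up to multiples of $1/\lceil40An^2L\rceil$. This raises $\Phi$ by a factor of at most $1+1/(20nL)$ in one step, and hence by at most $0.1L/\eps$ in total. The invariant is maintained.

Step 3 is thus performed at most $18L/\eps^2$ times, which is at most $\eps b_\ell$ for every $\ell$. Every other opened ball is fully charged to its own level or to earlier ones, and $c_\ell<T_\ell$ at the end. The bound follows from $(1+\eps)A+\eps\le(1+5\eps)Q$.
\end{proof}

\begin{lemma}\label{lem:cover}
The opened balls cover $Y$.
\end{lemma}

\begin{proof}
Suppose $p\in Y$ is not covered. Then every ball of the initial support that contains $p$ is eventually skipped. Call the weight of such a ball at that moment its \emph{final weight}. The weight of a ball never decreases before it is deleted.

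\smallskip\noindent\emph{Case (A).}
Let $x_1,x_2,\ldots<1$ be the final weights of these balls, in the order they are skipped. Skipping the $j$th ball divides the weights of all later ones by $1-x_j$. So the initial weights sum to at most
\[
\sum_ix_i\prod_{j<i}(1-x_j)=1-\prod_j(1-x_j)<1,
\]
a contradiction.

\smallskip\noindent\emph{Case (B).}
Group these balls by radius, and number the groups in decreasing order of radius. Let $z_i$ be $Q$ times the total final weight of group $i$, and let $U_i=z_1+\dots+z_i$. Say that a group $j\le i$ is \emph{close to} $i$ if the radius of group $i$ exceeds $(\beta-1)/2$ times that of group $j$. The groups close to $i$ form an interval ending at $i$. There are at most $N$ of them, because $2/(\beta-1)<2\le(1+1/N)^N$. Let $\nu_i$ be the sum of their $z$-values.

We claim that $\nu_i\le q$. Consider the first moment at which a ball from a group close to $i$ is skipped. All balls of these groups are still present. They are too large to belong to $F$ in this or any later step, so they have their final weights. Their radii are within a factor $2/(\beta-1)\le(\beta/2)^q$ of each other, so they split into $q$ families of ratio at most $\beta/2$. Step 1 does not apply, so each family has weight below $1/Q$. This proves the claim.

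Skipping a ball from an earlier group that is not close to $i$ multiplies the weights in group $i$ by at least $1/(1-\pi)\ge e^\pi$. Hence the initial weight of group $i$ is at most $z_ie^{\nu_i-U_i}/Q$. The initial weights sum to at least $1$, so
\begin{equation}\label{eq:sum}
Q\le\sum_iz_ie^{\nu_i-U_i}.
\end{equation}
Let $\phi(u)=\min\{1,e^{q-u}\}$ and $J_i=(U_{i-1},U_i]$. Since $\nu_i\le\min\{q,U_i\}$, the $i$th term of~\eqref{eq:sum} is at most $z_i\phi(U_i)\le\int_{J_i}\phi$. The sum is therefore at most $\int_0^\infty\phi=q+1$. We show that it falls short of $q+1$ by at least $e^{-3q}/(8N^2)$. As this exceeds $q+1-Q$, we obtain a contradiction. There are three possibilities.
\begin{itemize}
\item All $U_i$ are at most $3q$. Then the shortfall is at least $\int_{3q}^\infty\phi=e^{-2q}$.
\item The intervals $J_i$ cover $(2q,3q]$, and $\nu_i\le q/2$ whenever $J_i$ meets $(2q,3q]$. Each such term is at most $e^{-q/2}\int_{J_i}\phi$. The shortfall is at least $(1-e^{-q/2})(e^{-q}-e^{-2q})\ge e^{-q}/5$.
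\item Some $J_i$ meets $(2q,3q]$ and has $\nu_i>q/2$. Then some group $j$ close to $i$ has $z_j\ge1/(2N)$, and $J_j\subseteq(U_i-q,U_i]\subseteq(q,4q]$. The shortfall is at least
\[
\int_{J_j}\phi-z_j\phi(U_j)=e^{q-U_j}(e^{z_j}-1-z_j)\ge\frac{e^{-3q}}{8N^2}.\qedhere
\]
\end{itemize}
\end{proof}

Lemmas~\ref{lem:budget} and~\ref{lem:cover} together prove Theorem~\ref{thm:round}.

\section{Getting the Bicriteria Algorithms}

We reduce to $O_\eps(\log n)$ levels, show how to finish from a suitable fractional cover, and then enumerate large balls until such a cover exists. Throughout, $\eps\le1/10$ is a fixed positive rational.

\subsection{Part I: Radii Reduction}\label{sec:part1}

We may assume $k<n$, since otherwise $\opt=0$. Then $\opt$ is one of the polynomially many ratios $d(p,p')/r_i$. We try them all and keep the best valid output, so we may scale the radii to have $\opt=1$.

Raise every radius to at least one tenth of the least positive distance. A ball affected by this contains only its center even when enlarged by a factor $6$, so nothing is lost. In setting (B), we also round the radii up to powers of $1+1/N$.

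Put $j_1=1$, $k_\ell=\lfloor\eps j_\ell\rfloor+1$ and $j_{\ell+1}=j_\ell+k_\ell$. Let $L$ be the last index with $j_L\le k$. Level $\ell\le L$ has radius $\rho_\ell=r_{j_\ell}$ and budget $k_\ell$. Since $j_{\ell+1}>(1+\eps)j_\ell$, we have $L=O_\eps(\log n)$. Enlarging the balls of an optimal solution gives a cover $\OPT$ of $X$ with at most $k_\ell$ balls of each level $\ell$.

We output a ball of level $\ell$ with type $j_\ell$. Note that $k_1+\dots+k_\ell=j_{\ell+1}-1\le(1+\eps)j_\ell$. So if a cover has at most $\alpha(k_1+\dots+k_\ell)$ balls of level at most $\ell$ for every $\ell$, then it has at most $(1+\eps)\alpha j$ balls of type at most $j$ for every $j$.

Call the levels with $k_\ell<24L/\eps^3$ the \emph{top} levels, and the others the \emph{bottom} levels. The top levels form a prefix $1,\dots,h$. For $\ell\le h$ define
\[
g_\ell=\bigl\lceil\sqrt{k_\ell}\,\bigr\rceil,\qquad\sigma=\sum_{m\le h}g_m,\qquad w_\ell=\eps g_\ell/\sigma ,
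\]
so that $\sum_{\ell\le h}w_\ell=\eps$. Since $\eps j_\ell<k_\ell\le j_\ell$ and the $j_\ell$ grow geometrically, we have $h=O_\eps(\log 2L)$ and $\sigma^2=O_\eps(L)$.

\subsection{Part II: Satisfying Bottom Heavy Points}

Put $u_\ell=\eps w_\ell k_\ell$ at the top levels and $u_\ell=(1+2\eps)k_\ell$ at the bottom levels. Call $Y\subseteq X$ \emph{easy} if it has a fractional cover with $x(\ell)\le u_\ell$ for every $\ell$. This can be tested by linear programming.

\begin{lemma}\label{lem:easy}
Assume (A) or (B). In polynomial time we can cover an easy set $Y$ by balls of radii $\beta\rho_\ell$, using at most $\eps k_\ell$ balls at each top level $\ell$, and at most $(1+O(\eps))Q\sum_{h<m\le\ell}k_m$ balls at levels $h+1,\dots,\ell$ for each $\ell>h$.
\end{lemma}

\begin{proof}
For each top level $\ell$, consider the points that receive weight at least $w_\ell$ from the balls of level $\ell$. Take a maximal subset of them with pairwise distances above $2\rho_\ell$, and open balls of radius $2\rho_\ell$ there. These cover all the points considered. No ball of level $\ell$ contains two chosen points, so at most $u_\ell/w_\ell=\eps k_\ell$ points are chosen.

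Every remaining point of $Y$ receives weight at least $1-\eps$ from the bottom levels. Divide the bottom weights by $1-\eps$, and apply Theorem~\ref{thm:round} to the bottom levels with $b_\ell=u_\ell/(1-\eps)$.
\end{proof}

\subsection{Part III: Enumeration of the Large Balls}

We need a standard application of the method of conditional expectations~\cite{Rag}.

\begin{claim}\label{clm:lists}
Let $y$ be a probability distribution on $X$, let $\mathcal B$ be a family of at most $n$ sets with $y(B)\ge\theta>0$ for each $B\in\mathcal B$, and let $s\ge1$ be an integer. Put $p_B=1-(1-y(B))^s$. In time polynomial in the input size, $s$ and $1/\theta$, we can find $T=O(\theta^{-1}\log n)$ lists of $s$ points each, such that every $B\in\mathcal B$ meets at least $p_BT/2$ lists.
\end{claim}

\begin{proof}
Let $T=\lceil7\ln(2n)/\theta\rceil$, and draw all the points independently from $y$. Let $N_B$ be the number of lists meeting $B$, and put $Z=\sum_B2^{\lceil p_BT/2\rceil-1-N_B}$. We have $\E\,2^{-N_B}=(1-p_B/2)^T$ and $p_B\ge\theta$, so
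\[
\E Z\le\sum_B(2/e)^{p_BT/2}<1.
\]
The conditional expectations of $Z$ are sums of explicit products. We can therefore fix the points one at a time and end with $Z<1$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:enum}
In polynomial time we can find at most $k_\ell$ balls of radius $2\rho_\ell$ for each top level $\ell$, such that the set of points they leave uncovered is easy.
\end{lemma}

\begin{proof}
We describe a procedure that makes guesses, and then bound the total length of the guesses. Let $Y$ be the set of uncovered points, initially $X$. While $Y$ is not easy, perform the following round.

By Farkas' lemma, we can compute a probability distribution $y$ on $Y$ and numbers $\lambda_\ell\ge0$ such that
\[
y(B)\le\lambda_\ell\ \text{ for every ball $B$ of level $\ell$},\qquad\sum_\ell\lambda_\ell u_\ell<1 .
\]
The bottom balls of $\OPT$ have total $y$-weight less than $1/(1+2\eps)\le1-\eps$. Hence there is a top level $\ell$ at which the $y$-weights of the balls of $\OPT$ sum to at least $w_\ell$. Guess this level.

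Apply Claim~\ref{clm:lists} with $s=s_\ell:=\lceil u_\ell\rceil$ and $\theta=w_\ell/(2k_\ell)$ to all balls of level $\ell$ with $y(B)\ge\theta$. These balls satisfy $(s-1)y(B)\le u_\ell\lambda_\ell<1$, and therefore
\[
p_B\ge\frac{s\,y(B)}{1+(s-1)y(B)}\ge\frac{s\,y(B)}2 .
\]
Those among them that belong to $\OPT$ have total weight at least $w_\ell/2$. By averaging, some list meets at least $s_\ell w_\ell/8$ of these balls of $\OPT$.

Guess that list, and guess a subset of it obtained by choosing one point from each of the balls just counted. Open balls of radius $2\rho_\ell$ at these points and update $Y$. The counted balls of $\OPT$ met $Y$ before the round, and none of them meets $Y$ afterwards.

With correct guesses, we thus open at most $k_\ell$ balls at level $\ell$. The number $R_\ell$ of rounds at level $\ell$ satisfies
\[
R_\ell\le k_\ell\le g_\ell^2\qquad\text{and}\qquad R_\ell\le\frac{8k_\ell}{s_\ell w_\ell}\le\frac{8\sigma^2}{\eps^3g_\ell^2}.
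\]
Multiplying the two bounds gives $R_\ell=O_\eps(\sigma)$.

Naming a level and a list takes $O_\eps(\log\log n)$ bits in each round. Over all rounds this is $O_\eps(h\sigma\log\log n)=O_\eps(\log n)$ bits. Naming the subsets takes
\[
\sum_{\ell\le h}R_\ell s_\ell\le\sum_{\ell\le h}\frac{8k_\ell}{w_\ell}\le\frac{8\sigma^2}{\eps}=O_\eps(\log n)
\]
bits. We run the procedure on every bit string of this total length, abandoning a run when its bits are exhausted or a budget is exceeded. At least one run ends with an easy set.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:tradeoff}]
Apply Lemma~\ref{lem:enum}, and cover the remaining points using Lemma~\ref{lem:easy}. By Part I, the resulting cover has $\alpha=(1+O(\eps))Q$.

In setting (A) the dilation is $3$, and rescaling $\eps$ gives Theorem~\ref{thm:three}.

In setting (B) the dilation is at most $(1+1/N)\beta$. Take $q=a-1$, and choose $\beta$ and $N$ so that $(1+1/N)\beta\le\beta_a+\delta$. Then $Q<a$, and $Q$ does not depend on $\eps$. Choosing $\eps$ small enough gives $\alpha<a$, which proves Theorem~\ref{thm:tradeoff}.
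\end{proof}

\end{document}
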